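\documentclass[a4paper,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\mathbb{H}^d}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ax}{Axis}
\DeclareMathOperator{\PSys}{PSys}
\DeclareMathOperator{\dist}{dist}
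\DeclareMathOperator{\tr}{tr}

\title[Isometric spheres and primitive stability]{Isometric spheres, the $Q$-conditions and primitive stability in hyperbolic $d$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fl\'echelles showed that primitive stability is equivalent to a version of Bowditch's $Q$-conditions for representations $F_2\to\Isom(\Hd)$ with the half-length property, and work of Schlich removes that hypothesis. We give a short elementary proof of the equivalence. It applies to all representations, with threshold $4$ on translation lengths in every dimension. Its geometric content is one inequality, obtained by comparing two isometric spheres.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F_2$ be the free group with basis $(a,b)$, and let $\Hd$ be real hyperbolic space of dimension $d\geq 2$. An element of $F_2$ is \emph{primitive} when it belongs to some basis. Domains of discontinuity for $\Out(F_2)$ in the character variety have been constructed by asking that a representation $F_2\to\Isom(\Hd)$ behave like a convex cocompact one on primitive elements. There are three usual ways to make this precise, and our purpose is to explain, as simply as we can, why they agree.

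We write $|w|$ for the word length of $w\in F_2$ and $\|w\|$ for its cyclically reduced length. An isometry $g$ of $\Hd$ has \emph{translation length} $\ell(g)=\inf_z\dist(z,gz)$, and is \emph{hyperbolic} when $\ell(g)>0$.

\subsection{The \texorpdfstring{$Q$}{Q}-conditions}

Bowditch \cite{Bow98} and Tan, Wong and Zhang \cite{TWZ08} formulated their conditions in $\PSL_2(\C)$, using traces. We use the version of \cite{Fle25}, which makes sense in any dimension.

\begin{definition}
Given $\lambda>0$, we say that $\rho:F_2\to\Isom(\Hd)$ satisfies the \emph{$Q_\lambda$-conditions} when
\begin{enumerate}
\item every primitive element has hyperbolic image, and
\item the primitive elements $w$ with $\ell(\rho(w))\leq\lambda$ fall into finitely many conjugacy classes.
\end{enumerate}
When this holds for every $\lambda$, we speak of the \emph{strong $Q$-conditions}.
\end{definition}

\subsection{Primitive displacement}

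The second condition prescribes a rate of growth.

\begin{definition}
We call $\rho$ \emph{primitive displacing} when primitive elements have hyperbolic images and, for some $K,c>0$, they all satisfy $\ell(\rho(w))\geq K\|w\|-c$.
\end{definition}

\subsection{Primitive stability}

The third condition is Minsky's \cite{Min13}. For $w\neq1$, let $\Ax w$ be the $w$-invariant line in the Cayley tree of $F_2$.

\begin{definition}
We call $\rho$ \emph{primitive stable} when there are $o\in\Hd$ and $K,c>0$ such that
\begin{equation}\label{eq:PS}
\dist(\rho(x)o,\rho(y)o)\geq K|x^{-1}y|-c
\end{equation}
whenever $x$ and $y$ are vertices on the axis of a primitive element.
\end{definition}

Orbit maps are Lipschitz, so this says that the axes of primitive elements are sent to uniform quasi-geodesics.

\subsection{Known implications}

It is easy to go from primitive stability to primitive displacement, and from there to the $Q$-conditions. The difficulty lies in the converse. In $\PSL_2(\C)$, it is due to Lee and Xu \cite{LX20} and to Series \cite{Ser19,Ser20}, who build on \cite{Bow98,TWZ08}. Fl\'echelles \cite[Thm.~4.4]{Fle25} extended the method of Lee and Xu to $\Hd$. He assumes the \emph{half-length property}, a condition on the right-angled hexagons attached to the bases of $F_2$, and his threshold $\lambda$ depends on the representation.

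The most general result is Schlich's, and concerns any geodesic $\delta$-hyperbolic visibility space. She proves in \cite[Thm.~1.1]{Sch25} that the $Q$-conditions with threshold $329\delta$ on stable lengths imply primitive displacement, by developing a large-scale version of Bowditch's theory. She proves in \cite{Sch22} that primitive displacement implies primitive stability, through a study of the repetitions of subwords in primitive words.

\subsection{Results}

We give a direct proof of the following statement.

\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:intro}
For every $d\geq 2$, the primitive stable representations $F_2\to\Isom(\Hd)$ are exactly those that satisfy the $Q_4$-conditions.
\end{theorem}

The full statement, Theorem \ref{thm:main}, contains the main theorem of \cite{Fle25} (see Remark \ref{rmk:Flechelles}). With a larger constant in place of $4$, it already follows from \cite{Sch22,Sch25}. Our contribution is the proof.

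Put $\tau(g)=\sinh(\ell(g)/2)$. Given hyperbolic isometries $g$ and $h$, we send the repelling point of $g$ to infinity and look at the isometric spheres of $h$ and $h^{-1}$. Either $g$ and $h$ contract a common region, so that their positive words trace uniform quasi-geodesics, or
\[
\tau(g^{-n}h)+2\geq\tau(g^n)\,(\tau(h)-1)
\]
for each $n\geq1$ such that $g^{-n}h$ is hyperbolic. Under the $Q_4$-conditions, this inequality cannot hold all along a branch of the Farey tree: letting $n\to\infty$ excludes the branches that eventually turn always the same way, and taking $n=1$ excludes the others.

The outline of the argument comes from Lee and Xu, as followed in \cite[\S5]{Fle25}. One shows that a hereditary ping-pong property holds for all but finitely many Farey edges, and concludes by cutting words into blocks. Descent along a branch goes back to Bowditch \cite{Bow98}; for pairs in $\SL_2(\R)$, see also Avila, Bochi and Yoccoz \cite[\S3]{ABY10}. Isometric spheres, and their relation to the trace, are classical \cite{For29}. The closest relative of our inequality is Schlich's lower bound for $\max\{\ell(gh),\ell(gh^{-1})\}$ when $g$ and $h$ are both long \cite[Prop.~1.7]{Sch25}.

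The gain comes from two features of the dichotomy above. It allows $g$ to be short, so one estimate treats both kinds of branch. Its first alternative gives quasi-geodesics at once, so there is no need to pass through primitive displacement. We use no hexagons, angle estimates or irreducibility. The only results quoted are a theorem of Nielsen, the normal forms of M\"obius transformations, and K\"onig's lemma.

Sections \ref{sec:prim} and \ref{sec:spheres} collect the classical material. Section \ref{sec:easy} states the main theorem and proves its easy implications, and Section \ref{sec:converse} proves the converse. Section \ref{sec:questions} contains two questions.

\section{Primitive elements and Christoffel words}\label{sec:prim}

A \emph{Farey edge} of \emph{level} $N$ is a pair obtained from $(a,b)$ or $(a^{-1},b)$ by $N$ moves of the form
\[
L(u,v)=(u,uv)\qquad\text{or}\qquad R(u,v)=(uv,v).
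\]
Farey edges are bases of $F_2$, and they are the vertices of two rooted binary trees. Their entries are the \emph{Christoffel words}. All the words in one tree are positive in the letters of its root. Hence they are cyclically reduced, and no cancellation occurs when they are multiplied.

\begin{fact}[\cite{Nie17}]\label{fact:Nielsen}
An automorphism of $F_2$ that acts trivially on the abelianization $\Z^2$ is inner.
\end{fact}

The following consequence is well known (see \cite{OZ81}).

\begin{lemma}\label{lm:Christoffel}
Every primitive element is conjugate to a Christoffel word or to the inverse of one.
\end{lemma}

\begin{proof}
Let $w$ be primitive, and denote images in $\Z^2$ by a bar. After possibly inverting $w$, we have $\bar w=i\bar u+j\bar v$, where $(u,v)$ has level $0$ and $i,j\geq0$ are coprime. The moves $L$ and $R$ change the coefficients to $(i-j,j)$ and $(i,j-i)$ respectively. Euclid's algorithm thus leads to a Christoffel word $x$ with $\bar x=\bar w$. Complete $x$ and $w$ to bases $(x,x')$ and $(w,w')$. Replacing $x'$ by a suitable $(x')^{\pm1}x^k$, we may assume that $\bar x'=\bar w'$. By Fact \ref{fact:Nielsen}, the automorphism taking $(x,x')$ to $(w,w')$ is inner.
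\end{proof}

\section{Isometric spheres}\label{sec:spheres}

\subsection{Reminders on M\"obius transformations}

We work in the model $\Hd=\{z\in\R^d: z_d>0\}$, and call $z_d$ the \emph{height} of $z$. The metric is $|dz|/z_d$, so that
\begin{equation}\label{eq:height}
\dist(z,z')\geq\left|\log(z_d/z'_d)\right|.
\end{equation}
Isometries extend to M\"obius transformations of $\R^d\cup\{\infty\}$. Below, $O$ stands for an orthogonal map that preserves heights.

\begin{fact}[{see \cite[Ch.~4]{Rat06}}]\label{fact:Mobius}
Let $h\in\Isom(\Hd)$.
\begin{enumerate}[(i)]
\item If $h$ is hyperbolic, it is conjugate to a map $z\mapsto e^{-\ell(h)}Oz$.
\item If $h(\infty)=\infty$, then $h$ is a Euclidean similarity. Its ratio $\mu$ is also the factor by which it multiplies heights, and $\ell(h)=|\log\mu|$.
\item If $h(\infty)\neq\infty$, there are $p,q\in\R^{d-1}\times\{0\}$ and $r>0$ such that
\[
h(z)=q+r^2\,\frac{O(z-p)}{|z-p|^2}.
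\]
\end{enumerate}
\end{fact}

In case (iii), we call $(p,q,r)$ the \emph{data} of $h$. The spheres of radius $r$ about $p$ and $q$ are the \emph{isometric spheres} of $h$ and $h^{-1}$. The formula gives
\begin{equation}\label{eq:inversion}
|h(z)-q|=\frac{r^2}{|z-p|},\qquad h(z)_d=\frac{r^2}{|z-p|^2}\,z_d,
\end{equation}
and shows that the derivative of $h$ at $z$ is a similarity of ratio $r^2/|z-p|^2$.

\subsection{A substitute for the trace}

In $\PSL_2(\C)$ one has $|p-q|/r=|\tr h|$. In any dimension, this quotient is comparable to $\tau(h)=\sinh(\ell(h)/2)$.

\begin{lemma}\label{lm:trace}
If $h$ is hyperbolic with data $(p,q,r)$, then
\[
2\tau(h)\leq\frac{|p-q|}{r}\leq2\tau(h)+2.
\]
\end{lemma}

\begin{proof}
Let $\xi\neq\infty$ be the attracting fixed point of $h$. By Fact \ref{fact:Mobius}(i) and the chain rule, the derivative of $h$ at $\xi$ has ratio $e^{-\ell(h)}$. Hence $|\xi-p|=re^{\ell(h)/2}$, and then $|\xi-q|=re^{-\ell(h)/2}$ by \eqref{eq:inversion}. The triangle inequality places $|p-q|/r$ between $e^{\ell(h)/2}-e^{-\ell(h)/2}=2\tau(h)$ and $e^{\ell(h)/2}+e^{-\ell(h)/2}\leq2\tau(h)+2$.
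\end{proof}

\section{Primitive stable representations satisfy the \texorpdfstring{$Q$}{Q}-conditions}\label{sec:easy}

Here is the main theorem in full.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $\lambda\geq4$. For any representation $\rho:F_2\to\Isom(\Hd)$, the following are equivalent:
\begin{enumerate}[(i)]
\item primitive stability;
\item primitive displacement;
\item the strong $Q$-conditions;
\item the $Q_\lambda$-conditions.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:Flechelles}
Theorem 4.4 of \cite{Fle25} asserts this equivalence for representations with the half-length property, and for $\lambda=\mathcal L_d([\rho])$. There, $\mathcal L_d$ is some function that depends only on the primitive systole $\PSys([\rho])=\inf\{\ell(\rho(w)):w\text{ primitive}\}$ and on a second invariant, and that tends to infinity as $\PSys([\rho])\to0$. The half-length property includes $\PSys([\rho])>0$, so Theorem \ref{thm:main} gives that statement with $\mathcal L_d=4+1/\PSys$. It also gives \cite[Thm.~1.6]{Fle25}, on Coxeter extensible representations, with $\lambda=4$.
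\end{remark}

The forward implications are standard.

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(iv)}]
Assume (i), and let $w$ be primitive and cyclically reduced. Its powers lie on $\Ax w$, so for all $z\in\Hd$ and $n\geq1$,
\[
Kn\|w\|-c\leq\dist(o,\rho(w)^no)\leq n\dist(z,\rho(w)z)+2\dist(o,z).
\]
Dividing by $n$ and letting $n\to\infty$ gives $\ell(\rho(w))\geq K\|w\|>0$, whence (ii). Next, (ii) implies (iii) because a bound on $\|w\|$ leaves finitely many conjugacy classes. Finally, (iv) is a special case of (iii).
\end{proof}

\section{The \texorpdfstring{$Q$}{Q}-conditions force primitive stability}\label{sec:converse}

\subsection{The main inequality}

\begin{definition}
A finite set $S\subset\Isom(\Hd)$ is \emph{escaping} if there are $o\in\Hd$, $m>0$ and $c\geq0$ such that
\begin{equation}\label{eq:escaping}
\dist(o,s_1\cdots s_no)\geq mn-c\qquad\text{for all $n\geq0$ and $s_1,\dots,s_n\in S$.}
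\end{equation}
\end{definition}

Moving $o$ only affects $c$. A single hyperbolic isometry forms an escaping set, as one sees by taking $o$ on its axis. More generally, \eqref{eq:height} gives the following criterion.
\begin{itemize}
\item[$(\ast)$] Suppose that the elements of $S$ map a nonempty set $\Omega\subset\Hd$ into itself, and multiply the height of each point of $\Omega$ by at most a constant $\theta<1$. Then $S$ is escaping.
\end{itemize}
Indeed, \eqref{eq:escaping} then holds with $o\in\Omega$, $m=-\log\theta$ and $c=0$.

\begin{proposition}\label{prop:key}
Let $n\geq1$, and suppose that $g$, $h$ and $g^{-n}h$ are hyperbolic. If $\{g,h\}$ is not escaping, then
\[
\tau(g^{-n}h)+2\geq\tau(g^n)\,(\tau(h)-1).
\]
\end{proposition}

\begin{proof}
Conjugate so that $g(z)=e^{-\ell(g)}Oz$, and put $k=e^{n\ell(g)/2}>1$. Then $g^{-n}$ is a linear similarity of ratio $k^2$, and $k-k^{-1}=2\tau(g^n)$.

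If $h$ fixes $\infty$, it is a similarity of ratio $e^{\pm\ell(h)}$. Criterion $(\ast)$ with $\Omega=\Hd$ excludes the minus sign. Thus $\ell(g^{-n}h)=\ell(g^n)+\ell(h)$, and the addition formula for $\sinh$ gives $\tau(g^{-n}h)\geq\tau(g^n)\tau(h)$, which suffices.

Otherwise, let $(p,q,r)$ be the data of $h$. We claim that
\begin{equation}\label{eq:pq}
|p|\leq|q|+2r.
\end{equation}
If not, put $r'=|p|-|q|-r>r$ and consider the half-ball
\[
\Omega=\{z\in\Hd:|z|\leq|q|+r\}.
\]
Every $z\in\Omega$ has $|z-p|\geq r'$. By \eqref{eq:inversion}, it follows that $|h(z)-q|<r$, so $h(z)\in\Omega$, and that $h(z)_d\leq(r/r')^2z_d$. The map $g$ also sends $\Omega$ into itself, and multiplies heights by $e^{-\ell(g)}$. So $\{g,h\}$ is escaping by $(\ast)$, a contradiction.

Lemma \ref{lm:trace} and \eqref{eq:pq} give $2\tau(h)\leq(|p|+|q|)/r\leq2|q|/r+2$, that is,
\[
|q|/r\geq\tau(h)-1.
\]
Now $g^{-n}h$ has data $(p,g^{-n}q,kr)$, with $|g^{-n}q|=k^2|q|$. Using Lemma \ref{lm:trace} and \eqref{eq:pq} again,
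\[
2\tau(g^{-n}h)+2\geq\frac{k^2|q|-|p|}{kr}\geq\Big(k-\frac1k\Big)\frac{|q|}{r}-\frac2k\geq2\tau(g^n)\,(\tau(h)-1)-2.\qedhere
\]
\end{proof}

\subsection{Escaping Farey edges}

From now on, $\rho$ satisfies the $Q_\lambda$-conditions for some $\lambda\geq4$. We write $U=\rho(u)$, $V=\rho(v)$, and so on. Christoffel words are primitive, so their images are hyperbolic. They are also cyclically reduced, and $\sinh2>3$. The finiteness in the $Q_\lambda$-conditions therefore gives
\begin{equation}\label{eq:long}
\tau(W)\geq3\quad\text{for every sufficiently long Christoffel word $w$.}
\end{equation}

Call a Farey edge $(u,v)$ \emph{escaping} if $\{U,V\}$ is. In that case $L(u,v)$ and $R(u,v)$ are escaping too, since a product of $n$ of their entries is a product of at least $n$ factors from $\{u,v\}$.

\begin{proposition}\label{prop:level}
There is a level at which all Farey edges are escaping.
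\end{proposition}

\begin{proof}
Otherwise there are non-escaping edges at every level, and their ancestors are non-escaping as well. K\"onig's lemma yields an infinite branch $(u_i,v_i)_{i\geq0}$ of non-escaping edges.

\emph{Case 1: the branch eventually repeats a single move.} If this move is $L$, the branch contains $(u,u^nv)$ for some $(u,v)$ and all $n\geq0$. Apply Proposition \ref{prop:key} to $g=U$ and $h=U^nV$. By \eqref{eq:long}, for all large $n$ we get
\[
\tau(V)+2\geq2\tau(U^n)=2\sinh(n\ell(U)/2),
\]
which is impossible as $\ell(U)>0$. If the move is $R$, take $g=V$ and $h=UV^n$. Then $g^{-n}h$ is conjugate to $U$, and we reach the same contradiction with $U$ and $V$ exchanged.

\emph{Case 2: both moves occur infinitely often.} Then $|u_i|$ and $|v_i|$ tend to infinity, so by \eqref{eq:long} we have $\tau(U_i),\tau(V_i)\geq3$ for large $i$. Consider a step from $(U_i,V_i)$ to $(U_{i+1},V_{i+1})$ for such an $i$. It keeps one entry $g$, and replaces the other entry $f$ by $h=gf$ or $h=fg$. Either way $g^{-1}h$ is conjugate to $f$, and Proposition \ref{prop:key} with $n=1$ gives
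\[
\tau(f)\geq3(\tau(h)-1)-2\geq\tau(h)+1.
\]
So the positive quantity $\tau(U_i)+\tau(V_i)$ drops by at least $1$ at every step from some point on, which is impossible.
\end{proof}

\subsection{End of the proof}

It remains to cut axes into blocks, as in \cite{LX20}.

\begin{proof}[Proof of \textup{(iv)}$\Rightarrow$\textup{(i)} in Theorem \ref{thm:main}]
Let $N$ be a level given by Proposition \ref{prop:level}. Let $\mathcal S$ be the finite family made of the sets $\{u,v\}$, for $(u,v)$ a Farey edge of level $N$, and the singletons $\{w\}$, for $w$ an entry of a Farey edge of level less than $N$. Every Christoffel word is a concatenation of words from a single $S\in\mathcal S$, and each $\rho(S)$ is escaping.

Fix $o\in\Hd$, and choose $m$ and $c$ so that \eqref{eq:escaping} holds for all the sets $\rho(S)$. Let $M$ bound the lengths of the words occurring in $\mathcal S$, and let $D$ be the larger of $\dist(o,Ao)$ and $\dist(o,Bo)$.

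Let $w$ be a Christoffel word, written as a concatenation of words from $S\in\mathcal S$. Its axis reads $\cdots www\cdots$, so it is cut into blocks of length at most $M$, each labelled by an element of $S$. Let $x$ and $y$ be vertices of the axis, in this order. Let $x'$ and $y'$ be the last block endpoints at or before $x$ and $y$ respectively. Then $(x')^{-1}y'$ is a product of $n$ elements of $S$, where $nM\geq|x^{-1}y|-M$. Hence
\[
\dist(\rho(x)o,\rho(y)o)\geq mn-c-2DM\geq\frac mM\,|x^{-1}y|-(m+c+2DM).
\]
This is \eqref{eq:PS}, with constants independent of $w$. By Lemma \ref{lm:Christoffel}, the axis of any primitive element is a left translate of the axis of a Christoffel word, and \eqref{eq:PS} is invariant under left translation. Thus $\rho$ is primitive stable.
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and Theorem \ref{thm:intro} is the case $\lambda=4$.

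\section{Further questions}\label{sec:questions}

The constant $4$ was chosen to keep the arithmetic simple. For $d\geq3$, it cannot be replaced by an arbitrarily small one, as the fibre group of the figure-eight knot complement shows. In that well-known example, primitive elements are hyperbolic with lengths bounded away from $0$, while the monodromy produces infinitely many primitive classes of equal length. What is the best threshold, and does it depend on $d$?

Our proof uses the exact form of M\"obius transformations, so it does not give Schlich's theorems for general Gromov hyperbolic spaces. Heights and Euclidean distances have coarse analogues there, defined with Busemann functions. It would be interesting to know whether a coarse form of Proposition \ref{prop:key} leads to an equally short proof in that setting.

\begin{thebibliography}{TWZ08}

\bibitem[ABY10]{ABY10}
A.~Avila, J.~Bochi and J.-C.~Yoccoz, \emph{Uniformly hyperbolic finite-valued $\SL(2,\R)$-cocycles}, Comment. Math. Helv. \textbf{85} (2010), 813--884.

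\bibitem[Bow98]{Bow98}
B.~H.~Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. (3) \textbf{77} (1998), 697--736.

\bibitem[Fl\'e25]{Fle25}
B.~Fl\'echelles, \emph{Primitive stability and the $Q$-conditions for the rank two free group in hyperbolic $d$-space}, arXiv:2507.09771 (2025).

\bibitem[For29]{For29}
L.~R.~Ford, \emph{Automorphic functions}, McGraw-Hill, New York, 1929.

\bibitem[LX20]{LX20}
J.~Lee and B.~Xu, \emph{Bowditch's Q-conditions and Minsky's primitive stability}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1265--1305.

\bibitem[Min13]{Min13}
Y.~N.~Minsky, \emph{On dynamics of $\Out(F_n)$ on $\PSL_2(\C)$ characters}, Israel J. Math. \textbf{193} (2013), 47--70.

\bibitem[Nie17]{Nie17}
J.~Nielsen, \emph{Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden}, Math. Ann. \textbf{78} (1917), 385--397.

\bibitem[OZ81]{OZ81}
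R.~P.~Osborne and H.~Zieschang, \emph{Primitives in the free group on two generators}, Invent. Math. \textbf{63} (1981), 17--24.

\bibitem[Rat06]{Rat06}
J.~G.~Ratcliffe, \emph{Foundations of hyperbolic manifolds}, 2nd ed., Graduate Texts in Mathematics 149, Springer, 2006.

\bibitem[Sch22]{Sch22}
S.~Schlich, \emph{Equivalence of primitive-stable and Bowditch actions of the free group of rank two on Gromov-hyperbolic spaces}, arXiv:2211.14546 (2022).

\bibitem[Sch25]{Sch25}
S.~Schlich, \emph{Bowditch representations in Gromov-hyperbolic spaces: characterizations, dynamics of $\Out(\mathbb F_2)$ and recognition}, arXiv:2511.10551 (2025).

\bibitem[Ser19]{Ser19}
C.~Series, \emph{Primitive stability and Bowditch's BQ-condition are equivalent}, arXiv:1901.01396 (2019).

\bibitem[Ser20]{Ser20}
C.~Series, \emph{Primitive stability and the Bowditch conditions revisited}, arXiv:2006.10403 (2020).

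\bibitem[TWZ08]{TWZ08}
S.~P.~Tan, Y.~L.~Wong and Y.~Zhang, \emph{Generalized Markoff maps and McShane's identity}, Adv. Math. \textbf{217} (2008), 761--813.

\end{thebibliography}

\end{document}
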